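\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\un}{\mathbf{1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
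\newcommand{\com}[1]{\medskip\noindent(#1)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title{Decomposition of normal $G$-chains into bi-Lipschitz spheres and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension and codimension, a flat cycle of finite mass in $\R^n$ is a sum of multiples of uniformly bi-Lipschitz spheres whose total mass is at most a constant times the mass of the cycle. Normal chains split in the same way into spheres and cubes. The only assumption is that the norm of the coefficient group is a snowflake. This covers chains modulo $\nu$, as well as the size and the $\alpha$-masses, $\alpha<1$, over an arbitrary complete normed group. The result extends Federer's decomposition into curves to higher dimensions, up to a constant, and contains R.~Young's theorem on the lifting of cycles modulo $\nu$.

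For $k$-cycles with $2\le k\le n-2$, we determine the concave costs for which the decomposition holds. The usual mass is not one of them. In codimension one it is: every set of finite perimeter is a signed sum of bi-Lipschitz cubes with comparable total perimeter.
\end{abstract}

\section{Introduction}
The purpose of this paper is to describe the pieces into which a normal chain can be decomposed. Federer~\cite[4.2.25]{Fed} proved that an integral current splits without loss of mass into indecomposable currents, and that in dimension one these are simple curves. The existence of such decompositions is now known for sets of finite perimeter~\cite{ACMM}, for metric currents~\cite{BDP} and, by the work of Goldman and Merlet~\cite{GM}, for normal rectifiable chains with coefficients in any complete normed group. In dimension $k\ge2$, however, indecomposability says little about the pieces: every connected closed oriented submanifold is indecomposable. We show that, at the price of a constant factor in mass, the pieces can be taken in a family which is compact up to similarities.

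We first fix the notation. Let $(G,|\cdot|)$ be a complete normed Abelian group. We use the flat $G$-chains of Fleming and White~\cite{Fle,W1,W2}. The mass is denoted by $\M$, we set $\N(A):=\M(A)+\M(\pt A)$, and $\NN_k^G(\R^n)$ is the group of $k$-chains with $\N(A)<\infty$. A cycle is a chain with $\pt A=0$.

\begin{definition}
(1) Let $p>1$. We call $G$ a \emph{$p$-snowflake} if $|g+g'|^p\le|g|^p+|g'|^p$ for all $g,g'\in G$.

\noindent(2) An \emph{$L$-cube} of dimension $k$ and size $r$ is a chain $f_\#\lb[0,r]^k\rb$, where $f:[0,r]^k\to\R^n$ satisfies $L^{-1}|x-y|\le|f(x)-f(y)|\le L|x-y|$. An \emph{$L$-sphere} of dimension $k$ and size $r$ is the boundary of an $L$-cube of dimension $k+1$ and size $r$.
\end{definition}

\begin{remark}\label{rem_rect}
If $S$ is such a sphere, $\M(gS)$ is comparable to $|g|r^k$. A snowflake contains no nonconstant path of finite length. By White's rectifiability theorem~\cite{W2}, all its chains of finite mass are therefore rectifiable.
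\end{remark}

\begin{theorem}\label{thm_main}
Let $G$ be a complete $p$-snowflake and $1\le k\le n$. There exist $C$ and $L$, depending only on $n$ and $p$, such that the following holds for every $A\in\NN_k^G(\R^n)$.
\begin{enumerate}
\item[(i)] If $\pt A=0$, there are $g_j\in G$ and $k$-dimensional $L$-spheres $S_j$ with
\[
A=\sum_j g_jS_j,\qquad\sum_j\M(g_jS_j)\le C\,\M(A).
\]
\item[(ii)] In general, $A=\sum_jA_j$ with $\sum_j\N(A_j)\le C\,\N(A)$, where each $A_j$ is the product of an element of $G$ and a $k$-dimensional $L$-cube or $L$-sphere.
\end{enumerate}
\end{theorem}

The assumption on the norm is sharp in the following sense. Let $h:\R_+\to\R_+$ be concave, with $h(0)=0$ and $h>0$ on $(0,\infty)$. We write $G_h$ for the group $G$ with the norm $h(|\cdot|)$. The mass of a rectifiable $G_h$-chain is its $h$-mass. Consider the condition
\begin{equation}\label{cond_h}
\text{there exists }b\ge4\text{ such that }h(bt)\le\tfrac b2\,h(t)\text{ for all }t>0.
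\end{equation}

\begin{theorem}\label{thm_h}
If \eqref{cond_h} holds, the conclusions of Theorem~\ref{thm_main} hold over $G_h$ for every complete normed group $G$, with constants depending only on $n$ and $b$. If \eqref{cond_h} fails and $2\le k\le n-2$, conclusion~(i) is false over $\R_h$, whatever $C$ and $L$. For these $k$ it is also false over $\Z$ with its usual norm.
\end{theorem}

In codimension one the usual mass is allowed.

\begin{theorem}\label{thm_per}
Let $n\ge2$. There exist $C$ and $L$, depending only on $n$, such that every set $E\subset\R^n$ of finite measure and finite perimeter satisfies
\[
\un_E=\sum_j\pm\un_{\Omega_j}\quad\text{in }L^1,\qquad\sum_j\Per(\Omega_j)\le C\Per(E),
\]
for some $L$-bi-Lipschitz images $\Omega_j$ of $n$-dimensional cubes. If $E$ is a finite union of cubes of a grid, the sum can be taken finite.
\end{theorem}

We make some comments on these results.

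\com{a} By the constancy theorem, the pieces in Theorem~\ref{thm_main} are set-indecomposable in the sense of~\cite{GM}. One cannot take $C=1$. Indeed the spheres would then lie in the support of $A$, which may be a torus.

\com{b} If $|\cdot|$ is any norm and $0<\alpha<1$, then $|\cdot|^\alpha$ is a $1/\alpha$-snowflake norm. The theorem thus applies to the $\alpha$-masses of branched transport, in all dimensions. For instance, every integral cycle $T$ is the sum, convergent in $\alpha$-mass, of a series $\sum m_jS_j$ with $m_j\in\Z$ and $\sum|m_j|^\alpha\,\M(S_j)\le C\M(T)$. Ultrametric norms are snowflakes too. They include the norm equal to $1$ on $G\setminus\{0\}$, for which the mass is the size. Every norm on a finite group is equivalent to this one. No compactness property of $G$ is used. In view of Remark~\ref{rem_rect}, Theorem~\ref{thm_main} can be read as a quantitative form of White's theorem.

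\com{c} The closest earlier result is due to Young~\cite{You}. He proved that a cycle modulo $\nu$ is the reduction of an integral cycle of comparable mass, answering questions that had been open since the 1960s. To do so, he decomposes a cellular cycle modulo $\nu$ into cycles with uniformly rectifiable supports, using the theory of quasiminimal sets of~\cite{DS00}. A corona decomposition then yields pieces which have bounded complexity or lie close to Lipschitz graphs. His constants depend on $\nu$.

Theorem~\ref{thm_main} identifies the pieces and applies to every snowflake. It also gives a general lifting theorem. Let $\widetilde G$ be complete and let $\widetilde G\to G$ be a Lipschitz homomorphism such that each $g$ has a preimage $\tilde g$ with $|\tilde g|\le\lambda|g|$. Then $\sum\tilde g_jS_j$ is a $\widetilde G$-cycle of mass at most $C\lambda\M(A)$ which projects onto $A$. Normal chains lift in the same way. Young's theorem is the case $\Z\to\Z/\nu\Z$.

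\com{d} Theorem~\ref{thm_per} is a signed version, for arbitrary sets in all dimensions, of Jones's decomposition of planar domains into Lipschitz domains~\cite{Jon}. In higher dimensions, decompositions of that kind were obtained in~\cite{Kra} for domains with flat boundaries. The atomic decomposition of $BV$ in~\cite{SSS} applies to all sets, but its atoms have no regularity. It gives trace inequalities for the Riesz potentials of $\nabla u$ of order larger than one. With bi-Lipschitz atoms we reach the endpoint, for singular integrals (Corollary~\ref{cor_BV}).

\com{e} The negative part of Theorem~\ref{thm_h} rests on Schioppa's idea~\cite{Sch} of building unrectifiable normal currents by iterating branched double covers. We give a short version of this construction in Appendix~\ref{App_ex}.

\medskip
The proof of Theorem~\ref{thm_main} does not use the theory of uniformly rectifiable sets. Its main ingredient is Lemma~\ref{lem_big}: a cycle which keeps a fixed part of its mass in a ball after deformation onto a coarse grid contains a big piece of a Lipschitz graph. This is a higher codimensional counterpart, for $G$-chains, of a theorem of Jones, Katz and Vargas~\cite{JKV} on boundaries of open sets. Following the strategy of~\cite{You}, we then deform the cycle in a smallest ball where this reduces the mass. At all smaller scales there are big pieces of graphs, and they allow us to write the deformation as a sum of spheres.

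\medskip
Lemma~\ref{lem_big} is proved in the next section and Theorem~\ref{thm_main} in Section~\ref{S_main}. Sections~\ref{S_per} and~\ref{S_h} are devoted to Theorems~\ref{thm_per} and~\ref{thm_h}. Appendix~\ref{App_graph} contains an elementary lemma on chains lying close to a Lipschitz graph, and Appendix~\ref{App_ex} contains the counterexample.

\section{A big piece lemma for lattice cycles}\label{S_big}
Let $1\le k\le n-1$ and $m:=n-k$, and let $G$ be a $p$-snowflake. The positive constants $c,C$ depend only on $n$ and $p$. In this section and the next, distances in $\R^n$ are taken in the sup norm and $B(x,r):=x+[-r,r]^n$. A \emph{box} is a product of compact intervals, some of which may be points. Its \emph{corner} is its vertex with the smallest coordinates.

A \emph{lattice chain} is a finite sum $A=\sum a_\sigma\sigma$ of cells of the grid $\Z^n$, with $a_\sigma\in G$. Let $A$ be a lattice $k$-cycle. Denoting by $x_\sigma$ the corner of $\sigma$, we set
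\[
\mu:=\sum_\sigma|a_\sigma|\,\delta_{x_\sigma}.
\]

We use a lattice version of the random deformation of~\cite{W1}. Given $\xi\in\Z^n$ and $j\ge0$, let $\GG_j$ be the grid $\xi+2^j\Z^n$. Let $\Phi_j:\R^n\to\R^n$ be the map whose $i$-th component depends only on $x_i$, equals $\xi_i+2^j\lfloor2^{-j}(x_i-\xi_i)\rfloor$ when $x_i$ is an integer, and is affine between consecutive integers. Then
\[
A_j:=\Phi_{j\#}A
\]
is a cellular cycle of $\GG_j$. We have $A_0=A$ and $A_{j+1}=\Phi_{j+1\#}A_j$. For a set $V$, we denote by $A_j[V]$ the part of $A_j$ made of the cells of $\GG_j$ whose corner lies in $V$.

We take $\xi$ at random, uniformly distributed modulo a large power of $2$. A unit $k$-cell is sent by $\Phi_j$ onto a cell of $\GG_j$ with probability $2^{-jk}$, and to zero otherwise. Hence the random measure
\[
\mu_j:=2^{jk}\sum_{\Phi_{j\#}\sigma\ne0}|a_\sigma|\,\delta_{x_\sigma}
\]
satisfies
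\begin{equation}\label{muj}
\E\mu_j=\mu,\qquad\M(A_j[V])\le\mu_j\big(V+B(0,2^j)\big).
\end{equation}

Set $\Delta:=2\cdot21^n$. Let $q\ge1$ be an integer depending only on $n$, which will be fixed in the proof of Proposition~\ref{prop_lat}. We only consider balls $B=B(x,2^j)$ with $x\in\supp\mu$ and $j\ge0$. Such a ball is \emph{doubling} if $\mu(10B)\le\Delta\mu(B)$. It is \emph{collapsible} if
\[
j\ge q\qquad\text{and}\qquad\E\,\M(A_{j-q}[2B])\le\mu(B)/4.
\]

\begin{lemma}\label{lem_big}
If $B$ is doubling and not collapsible, there is a set $E\subset3B\cap\supp\mu$ with $\mu(E)\ge c\mu(B)$ which is contained in the graph of a $C$-Lipschitz map defined on a coordinate $k$-plane.
\end{lemma}

\begin{proof}
Let $r=2^j$ be the radius of $B$. If $j<q$, then $B$ contains at most $C$ lattice points and we take for $E$ one of largest mass. We now assume $j\ge q$ and set $s:=2^{j-q}$. Multiplying the norm by a constant, we may assume $\mu(B)=r^k$.

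\step{Step 1 (Good slices).} Since $B$ is not collapsible, the cells parallel to some coordinate $k$-plane contribute at least $cr^k$ to $\E\,\M(A_{j-q}[2B])$. We split $\R^n=\R^k\times\R^m$ accordingly, and use the Euclidean norm in both factors. Let $a(y,z)$ be the coefficient of $A$ on the cell $(y+[0,1]^k)\times\{z\}$. For finite $V\subset\Z^m$, put
\[
u_V(y):=\sum_{z\in V}a(y,z).
\]
Let $y,y'\in\Z^k$ be neighbors and let $e$ be an edge of $\Z^m$. We denote by $b(y,y',e)$ the norm of the coefficient of $A$ on the product of $e$ and the common face of $y+[0,1]^k$ and $y'+[0,1]^k$. Let $\pt V$ be the set of edges with exactly one end in $V$. We write that $\pt A$ vanishes on the product of this face and $\{z\}$, and we sum over $z\in V$. The interior edges cancel and we get
\begin{equation}\label{flux}
|u_V(y)-u_V(y')|\le\sum_{e\in\pt V}b(y,y',e).
\end{equation}

Let $I$ be the projection of $3B\cap\Z^n$ on $\Z^k$. For $\zeta$ in the projection of $2B\cap\Z^n$ on $\Z^m$, set
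\[
\Pi_\zeta:=\zeta+\{0,\dots,s-1\}^m,\qquad\beta_\zeta:=\sum_{\text{neighbors }y,y'\in I}\ \sum_{e\in\pt\Pi_\zeta}b(y,y',e).
\]
A lattice point $(y,\zeta)$ is a vertex of $\GG_{j-q}$ with probability $s^{-n}$. In that case the coefficient of $A_{j-q}$ on the cell parallel to $\R^k$ with corner $(y,\zeta)$ is $u_{\Pi_\zeta}(y+(s-1,\dots,s-1))$. The mean over $\zeta$ of $\sum_{y\in I}|u_{\Pi_\zeta}(y)|$ is therefore at least $cr^k$. An edge belongs to at most $2s^{m-1}$ of the sets $\pt\Pi_\zeta$, so the mean of $\beta_\zeta$ is at most $C\mu(10B)/s\le Cr^{k-1}$. With a smaller $c$, we can thus find $\zeta$ such that $\Pi:=\Pi_\zeta$ satisfies
\begin{equation}\label{choicePi}
cr^k+cr\beta_\zeta\le\sum_{y\in I}|u_\Pi(y)|\le\mu(3B)\le\Delta r^k.
\end{equation}

We define a pseudo-distance on $I$ by
\[
d(y,y'):=\sup_f\int_0^{ms}\big|u_{\{f\le t\}}(y)-u_{\{f\le t\}}(y')\big|\,dt,
\]
where $f$ ranges over the $1$-Lipschitz functions $\Pi\to\R$. For neighbors, \eqref{flux} gives
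\[
d(y,y')\le\sum_{e\subset\Pi}b(y,y',e)+ms\sum_{e\in\pt\Pi}b(y,y',e).
\]
Let $w(y)$ be the sum of the right-hand side over the neighbors $y'\in I$ of $y$. By~\eqref{choicePi}, $\sum_Iw\le Cr^k$. Let $w^*$ be the Hardy--Littlewood maximal function of $w$. The usual pointwise estimate of a function by the maximal function of its gradient, applied to $d(\cdot,y')$, gives
\[
d(y,y')\le C|y-y'|\big(w^*(y)+w^*(y')\big)\qquad\text{for all }y,y'\in I.
\]
(This estimate and the Sobolev inequality used below carry over to lattice cubes by multilinear interpolation. The idea that the slices of a normal chain form a $BV$ map comes from~\cite{JS,AK,W2}.)

By \eqref{flux} and \eqref{choicePi}, the discrete gradient of $|u_\Pi|$ has $\ell^1$-norm at most $Cr^{k-1}$. By the Sobolev inequality, the normalized $\ell^{k/(k-1)}(I)$-norm of $|u_\Pi|$ is at most $C$. Its mean is at least $c$, so H\"older's inequality shows that $|u_\Pi|\ge c$ at $cr^k$ points of $I$ at least. We discard the points where $w^*(y)$ or $\sum_{z\in\Pi}|a(y,z)|$ exceeds a large constant, and we multiply the norm by a last constant. We obtain a set $Y\subset I$ with $\#Y\ge cr^k$ and a constant $K=K(n,p)\ge1$ such that for $y,y'\in Y$,
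\begin{equation}\label{good}
|u_\Pi(y)|\ge1,\qquad\sum_{z\in\Pi}|a(y,z)|\le K,\qquad d(y,y')\le K|y-y'|.
\end{equation}

\step{Step 2 (Choice of one point in each slice).} We now use the assumption on $G$. The function $\|g\|:=\min(1,|g|^p)$ is a norm, and $\|g\|\le|g|$. Define $\kappa$ and $\lambda$ by
\[
4\kappa=K^{-p/(p-1)},\qquad K\lambda^{p-1}=\kappa/2.
\]
We call $z\in\Pi$ \emph{heavy} for $y$ if $|a(y,z)|>\lambda$. By~\eqref{good}, there are at most $K/\lambda$ heavy points for each $y\in Y$, and
\begin{equation}\label{light}
\|u_V(y)\|\le\kappa/2\qquad\text{if }V\subset\Pi\text{ contains no heavy point for }y.
\end{equation}
Let $\eta=\eta(n,p)\in(0,1)$ be small enough. For each $y\in Y$, at least half of the unit vectors $\om\in\R^m$ satisfy
\begin{equation}\label{generic}
|\om\cdot(z-z')|\ge\eta|z-z'|\qquad\text{for all }z,z'\text{ heavy for }y.
\end{equation}
We can thus fix $\om$ such that $z\mapsto\om\cdot z$ is injective on $\Pi$ and \eqref{generic} holds for at least a third of the points of $Y$. We keep only these points.

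For $y\in Y$, set
\[
v_y(t):=\big\|u_{\{z\in\Pi:\,\om\cdot z\le t\}}(y)\big\|,\qquad F_y(t):=\int_{-\infty}^tv_y.
\]
The step function $v_y$ equals $0$ near $-\infty$ and $1$ near $+\infty$. It jumps only at the points $\om\cdot z$, by at most $|a(y,z)|^p$. For $\vartheta\in(0,1)$, the function $F_y(t)-\vartheta t$ attains its minimum at one of these points. The values of $\vartheta$ for which $\om\cdot z$ is a minimizer form an interval, whose length $\ell_z$ is at most the jump of $v_y$. Therefore
\[
1\le\sum_z\ell_z\le(\max_z\ell_z)^{1-1/p}\sum_z|a(y,z)|\le K(\max_z\ell_z)^{1-1/p}.
\]
So there is $z_y\in\Pi$ with $\ell_{z_y}\ge4\kappa$. By~\eqref{light}, $z_y$ is heavy for $y$. Its interval contains $[\vartheta-\kappa,\vartheta+\kappa]$ for some $\vartheta\in\kappa\Z\cap(0,1)$. Keeping a proportion at least $\kappa$ of $Y$, we may assume that $\vartheta$ does not depend on $y$. With $t_y:=\om\cdot z_y$, we then have
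\begin{equation}\label{corner}
F_y(t)-F_y(t_y)\ge\vartheta(t-t_y)+\kappa|t-t_y|\qquad\text{for all }t\in\R.
\end{equation}

\step{Step 3 (The map $y\mapsto z_y$ is Lipschitz).} Let $y,y'\in Y$ and $d:=d(y,y')$. Taking $f(z)=\om\cdot z-\min_{z'\in\Pi}\om\cdot z'$ in the definition of $d$, we get $\sup|F_y-F_{y'}|\le d$. We add \eqref{corner} for $y$ at $t_{y'}$ and \eqref{corner} for $y'$ at $t_y$. This yields
\begin{equation}\label{tt}
|t_y-t_{y'}|\le d/\kappa.
\end{equation}
Next, consider the $1$-Lipschitz function
\[
f(z):=\max\big(|\om\cdot z-t_y|,\ \eta|z-z_y|\big).
\]
Let $z'$ minimize $f$ among the heavy points for $y'$, and let $\varrho:=f(z')\le ms$. Adding \eqref{corner} at $t_y+\varrho$ and at $t_y-\varrho$, we find
\[
2\kappa\varrho\le\int_0^\varrho\big(v_y(t_y+t)-v_y(t_y-t)\big)\,dt\le\int_0^\varrho\big\|u_{\{z\in\Pi:\,|\om\cdot z-t_y|\le t\}}(y)\big\|\,dt.
\]
By \eqref{generic}, the last set and $\{f\le t\}$ contain the same heavy points for $y$. For $t<\varrho$, the set $\{f\le t\}$ contains no heavy point for $y'$. Using \eqref{light} once for $y$ and once for $y'$, we obtain
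\[
2\kappa\varrho\le\int_0^\varrho\big\|u_{\{f\le t\}}(y)-u_{\{f\le t\}}(y')\big\|\,dt+\kappa\varrho\le d+\kappa\varrho.
\]
Hence $\varrho\le d/\kappa$. This gives $|z'-z_y|\le d/(\kappa\eta)$ and, with \eqref{tt}, $|\om\cdot(z'-z_{y'})|\le2d/\kappa$. Both $z'$ and $z_{y'}$ are heavy for $y'$, so $|z'-z_{y'}|\le2d/(\kappa\eta)$ by~\eqref{generic}. We conclude that
\[
|z_y-z_{y'}|\le\frac{3K}{\kappa\eta}\,|y-y'|.
\]
We extend $y\mapsto z_y$ to $\R^k$ with the same Lipschitz constant. The set $E:=\{(y,z_y):y\in Y\}$ lies in $3B\cap\supp\mu$, and $\mu(E)\ge\lambda\,\#Y\ge c\mu(B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{S_main}
We first treat lattice cycles, with the notation of Section~\ref{S_big}. The constant $L=L(n,p)\ge2$ is that of Lemma~\ref{lem_graph}, applied with a parameter $\Lambda$ larger than all the Lipschitz constants and relative distances that occur below.

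\begin{proposition}\label{prop_lat}
Let $A$ be a lattice $k$-cycle supported in a cube $\BB$ of side $R$ with vertices in $\Z^n$. Then $A$ is a finite sum $\sum g_iS_i$, where the $S_i$ are $L$-spheres of sizes $r_i\le CR$ and $\sum|g_i|r_i^k\le C\M(A)$.
\end{proposition}

We need a localized homotopy formula. Write $\psi_j:=\Phi_{j+1\#}$. On the cellular chains of $\GG_j$ there is an additive operator $H_j$ such that
\[
\mathrm{id}-\psi_j=\pt H_j+H_j\pt,
\]
and which sends each cell $\tau$ to a signed sum of at most $C(n)$ cells of $\GG_j$ lying within distance $C(n)2^j$ of $\tau$. In dimension one, $H_j$ sends a vertex $v$ to the segment $[\Phi_{j+1}(v),v]$ and an edge to zero. In dimension $n$, one moves the coordinates one after the other.

Given a family $\mathbf V=(V_0,\dots,V_J)$ of subsets of $\Z^n$, we define the cycle
\[
Z(\mathbf V):=\sum_{j<J}\pt H_j\big(A_j[V_j]\big).
\]
For $j<J$, let $F_j(\mathbf V)$ be the set of $x\in\Z^n$ such that $B(x,2^{j+1})\cap\Z^n$ is neither contained in $V_j\cap V_{j+1}$ nor disjoint from $V_j\cup V_{j+1}$.

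\begin{lemma}\label{lem_tel}
We have
\[
Z(\mathbf V)=A[V_0]-A_J[V_J]+\sum_{j<J}R_j,
\]
where $R_j$ is a cellular chain of $\GG_j$, supported within distance $C(n)2^j$ of $V_j\cup V_{j+1}$, with $\M(R_j)\le C(n)\,\mu_j(F_j(\mathbf V))$.
\end{lemma}

\begin{proof}
The identity holds with
\[
R_j:=\Big(A_{j+1}[V_{j+1}]-\psi_j\big(A_j[V_j]\big)\Big)-H_j\pt\big(A_j[V_j]\big).
\]
The first term equals
\[
\sum_\sigma\big(\un_{V_{j+1}}(\Phi_{j+1}(x_\sigma))-\un_{V_j}(\Phi_j(x_\sigma))\big)\,a_\sigma\,\Phi_{j+1\#}\sigma,
\]
and only the cells with $x_\sigma\in F_j(\mathbf V)$ contribute. Since $A_j$ is a cycle, $\pt(A_j[V_j])$ is carried by the $(k-1)$-cells which are faces both of a cell with corner in $V_j$ and of a cell with corner outside $V_j$. If $\Phi_{j\#}\sigma$ has such a face, both corners lie in $B(x_\sigma,2^{j+1})$, so again $x_\sigma\in F_j(\mathbf V)$. The estimate follows.
\end{proof}

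\begin{proof}[Proof of Proposition~\ref{prop_lat}]
Let $\Sp(Z)$ be the infimum of $\sum|g_i|r_i^k$ over the finite decompositions $Z=\sum g_iS_i$ into $L$-spheres of sizes $r_i\le2^{q+4}n^2R$. We show that, if $A\ne0$, there are a ball $B_0$ centered in $\supp\mu$ and a lattice cycle $Z$ supported in $\BB$ such that
\begin{equation}\label{gain}
\M(A-Z)+c\,\Sp(Z)\le\M(A)-\mu(B_0)/4.
\end{equation}

\step{Step 1 (A smallest collapsible ball).} Collapsing the coordinates of $\BB$ one after the other, we write $A=\pt W$ for a lattice chain $W$ with $\M(W)\le nR\,\M(A)$. Then
\[
\E\,\M(A_j)\le2n2^{-j}\,\E\,\M(\Phi_{j\#}W)\le2n^2R\,2^{-j}\,\M(A).
\]
Consequently a ball of radius between $2^{q+3}n^2R$ and $2^{q+4}n^2R$ is doubling and collapsible. Among the doubling collapsible balls we choose one, $B_0=B(x_0,r)$, of smallest radius. We write $r=2^{J+q}$.

\step{Step 2 (Deformation in $B_0$).} For an integer $\varrho\in[r,2r]$, put
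\[
U:=B(x_0,\varrho)\cap\Z^n,\qquad\Sigma_j:=\big\{x:\big||x-x_0|_\infty-\varrho\big|\le2^{j+1}\big\}.
\]
A given point lies in $\Sigma_j$ for at most $5\cdot2^j$ values of $\varrho$. By averaging, we can fix $\varrho$ such that
\begin{equation}\label{layer}
\sum_{j<J}\mu(\Sigma_j)\le5\cdot2^{-q}\mu(3B_0)\le5\cdot2^{-q}\Delta\,\mu(B_0).
\end{equation}
Let $\mathbf U:=(U,\dots,U)$. We have $F_j(\mathbf U)\subset\Sigma_j$ and $B_0\cap\Z^n\subset U\subset2B_0$. Since $B_0$ is collapsible, Lemma~\ref{lem_tel}, \eqref{muj} and \eqref{layer} give
\[
\E\,\M\big(A-Z(\mathbf U)\big)\le\M(A)-\mu(B_0)+\tfrac14\mu(B_0)+C(n)2^{-q}\Delta\,\mu(B_0).
\]
We now fix $q=q(n)$ so that $C(n)2^{-q}\Delta\le1/4$.

Let $\theta$ be the Euclidean nearest point projection onto $\BB$, and $Z:=\theta_\#Z(\mathbf U)$. The map $\theta$ is $1$-Lipschitz, sends boxes to boxes and fixes $A$. So $Z$ is a lattice cycle supported in $\BB$, and
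\begin{equation}\label{drop}
\E\,\M(A-Z)\le\M(A)-\mu(B_0)/2.
\end{equation}
To obtain \eqref{gain} for some value of $\xi$, it remains to prove that $\E\,\Sp(Z)\le C\mu(B_0)$.

\step{Step 3 (Selection of graphs).} The following construction does not depend on $\xi$. Start with $X_J:=\Z^n\setminus U$. For $j=J-1,\dots,0$, assuming that $X_{j+1}$ is defined, set
\[
d_j(x):=2^{-j}\dist(x,X_{j+1}),\qquad x\in\Z^n.
\]
Choose a maximal family of doubling balls $B_i=B(x_i,2^j)$ such that $d_j(x_i)>11$ and such that the centers are at mutual distances larger than $10\cdot2^j$. For these indices $i\ge1$ we write $j_i:=j$. By the minimality of $r$, the balls $B_i$ are not collapsible. Lemma~\ref{lem_big} provides sets $E_i\subset3B_i$ contained in Lipschitz graphs $\Gamma_i$. We let $X_j$ be the union of $X_{j+1}$ and of these sets.

By construction, for $i\ne i'$,
\begin{equation}\label{sep}
\dist(E_i,E_{i'})>4\cdot2^{\min(j_i,j_{i'})},\qquad\dist(E_i,X_J)>8\cdot2^{j_i}.
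\end{equation}
In particular the $E_i$ are disjoint subsets of $U$, so that
\begin{equation}\label{pack}
\sum_i\mu(10B_i)\le C\sum_i\mu(E_i)\le C\mu(U).
\end{equation}
We claim that
\begin{equation}\label{count}
\sum_{j<J}\mu(\{d_j>1\})\le C\mu(U).
\end{equation}
We split $\{d_j>1\}\cap\supp\mu$ into three parts.

Suppose first that $1<d_j(x)\le11$. Then $x\in U$. One of the numbers $\dist(x,X_J)$ or $\dist(x,E_i)$, with $j_i>j$, lies in $(2^j,11\cdot2^j]$, and in the second case $x\in10B_i$. Each of these numbers lies in at most four such intervals. The total contribution of the first part is thus at most $4\mu(U)+4\sum_i\mu(10B_i)$.

Suppose next that $d_j(x)>11$ and that $B(x,2^j)$ is doubling. By maximality, $x\in10B_i$ for some $i$ with $j_i=j$. The total contribution of the second part is at most $\sum_i\mu(10B_i)$.

Among the remaining points, choose a maximal subset with mutual distances larger than $2^j$. The balls $B$ of radius $2^j$ centered at its points cover the third part and satisfy $\mu(B)<\mu(10B)/\Delta$. The sets $10B\cap\Z^n$ lie in $\{d_j>1\}$ and overlap at most $21^n$ times. The third part therefore has mass at most $\mu(\{d_j>1\})/2$. We absorb it into the left-hand side, and \eqref{count} follows from~\eqref{pack}.

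\step{Step 4 (The cost of $Z$).} For $i\ge1$ and $0\le j\le J$, let
\[
V^i_j:=\{x\in\Z^n:\dist(x,E_i)\le3\cdot2^j\}\quad\text{if }j<j_i,\qquad V^i_j:=\varnothing\quad\text{otherwise}.
\]
By \eqref{sep}, for fixed $j$ these are disjoint subsets of $U$. With $V^0_j:=U\setminus\bigcup_{i\ge1}V^i_j$, we have
\[
Z=\sum_{i\ge0}\theta_\#Z(\mathbf V^i).
\]

We start with $i=0$. The chain $\theta_\#H_j(A_j[V^0_j])$ is a sum of multiples of $(k+1)$-dimensional boxes with sides at most $2^j$. Writing $[t,t']=[t-2^j,t']-[t-2^j,t]$ in each direction, we see that such a box is a signed sum of $2^{k+1}$ $L$-cubes of size $2^j$. Moreover, a lattice point within distance $2^j$ of $V_j^0$ belongs to $\{d_j>1\}\cup\Sigma_j$. By \eqref{muj}, \eqref{layer} and \eqref{count},
\[
\E\,\Sp\big(\theta_\#Z(\mathbf V^0)\big)\le C\sum_{j<J}\mu\big(\{d_j>1\}\cup\Sigma_j\big)\le C\mu(B_0).
\]

Let now $i\ge1$. The sets $F_j(\mathbf V^i)$ are contained in $10B_i$ and are empty for $j\ge j_i$. For $j\le j_i-2$, their points satisfy $2^j<\dist(x,E_i)\le8\cdot2^j$. Hence they overlap at most four times. By Lemma~\ref{lem_tel}, the cycle $Z(\mathbf V^i)$ can be written as $\sum g_\tau\tau$, where each $\tau$ is a $k$-cell of some side $\ell_\tau=2^j$ lying within distance $C\ell_\tau$ of $E_i$, and
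\[
\E\sum_\tau|g_\tau|\,\ell_\tau^k\le C\mu(10B_i).
\]
Since $E_i\subset\Gamma_i\cap\BB$, the boxes $\theta(\tau)$ lie within distance $C\ell_\tau$ of $\Gamma_i$. Lemma~\ref{lem_graph} gives
\[
\theta_\#Z(\mathbf V^i)=-\sum_\tau\pt H_{\Gamma_i}(g_\tau\,\theta_\#\tau),\qquad\E\,\Sp\big(\theta_\#Z(\mathbf V^i)\big)\le C\mu(10B_i).
\]
Summing over $i$ and using \eqref{pack}, we get $\E\,\Sp(Z)\le C\mu(B_0)$. With \eqref{drop}, this proves~\eqref{gain}.

\step{Step 5 (Conclusion).} For $g\ne0$, replace $|g|$ by $(|g|^p+\eps)^{1/p}$. This is a larger $p$-snowflake norm. For $\eps>0$ small it at most doubles the mass of the given cycle $A$. With this norm, $\mu(B_0)\ge\eps^{1/p}$ in~\eqref{gain}. We apply \eqref{gain} to $A$, then to $A-Z$, and so on. The zero cycle is reached after finitely many steps. Adding the inequalities, we obtain $c\,\Sp(A)\le\M(A)$.
\end{proof}

To pass to general chains we use White's deformation theorem~\cite[Theorem~1.1]{W1} in the following form. Let $\eps>0$. To the translates of the grid $\eps\Z^n$ are associated operators $P$ and $H$, defined on any given chain $T$ for almost every translate, and additive. The chain $PT$ is cellular, $PT$ and $HT$ are supported within distance $C\eps$ of $\supp T$, and
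\[
T=PT+\pt HT+H\pt T,\qquad\pt PT=P\pt T.
\]
On average over the translates, $\M(PT)\le C\M(T)$ and $\M(HT)\le C\eps\M(T)$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Statement (i) is trivial for $k=n$, since then $A=0$. In Steps~1 and~2 we assume $k\le n-1$.

\step{Step 1 (Cycles with compact support).} Let $A\ne0$ be a cycle of finite mass supported in a cube of side $R$. We prove (i) with spheres of size at most $CR$.

Every $k$-plane is a $C$-Lipschitz graph over some coordinate $k$-plane. As $A$ is rectifiable, it is therefore carried by countably many disjoint Borel pieces of such graphs. On each piece we approximate the multiplicity in $L^1$ by step functions. Given $\eta>0$, we obtain a finite sum
\[
A=\sum_iT_i+T_0,\qquad\M(T_0)\le\eta,\qquad\sum_i\M(T_i)\le2\M(A).
\]
Here $T_i$, for $i\ge1$, has constant multiplicity on the part of a $C$-Lipschitz graph $\Gamma_i$ lying over a small cube, and is supported within distance $\eta$ of $\supp A$. In particular $\beta:=\sum_i\M(\pt T_i)$ is finite. By Chebyshev's inequality, some translate of $\eps\Z^n$ satisfies
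\begin{gather*}
\M(PA)+\sum_i\M(PT_i)\le C\M(A),\qquad\M(PT_0)\le C\eta,\\
\sum_i\big(\eps\M(P\pt T_i)+\M(H\pt T_i)\big)\le C\eps\beta.
\end{gather*}
Let $\rho_i$ and $H_{\Gamma_i}$ be as in Lemma~\ref{lem_graph}. Applying $\rho_{i\#}$ to the deformation formula for $T_i$, we get $T_i=\rho_{i\#}PT_i+\rho_{i\#}H\pt T_i$. Hence
\[
T_i-PT_i=\pt H_{\Gamma_i}PT_i+H_{\Gamma_i}P\pt T_i+\rho_{i\#}H\pt T_i.
\]
Summing over $i$, we find
\[
A=PA+\sum_i\pt H_{\Gamma_i}PT_i+A',\qquad\M(A')\le C\eta+C\eps\beta.
\]
Proposition~\ref{prop_lat}, after a change of scale, applies to $PA$, and Lemma~\ref{lem_graph} applies to the cells of $PT_i$. So $A-A'$ is a finite sum of multiples of $L$-spheres of size at most $CR$, with total mass at most $C\M(A)$.

Choosing first $\eta$ and then $\eps$ small, we get a cycle $A'$ with $\M(A')\le\M(A)/2$, supported as close to $\supp A$ as we wish. We repeat the construction with $A'$, and so on, keeping all the supports in a cube of side $2R$. The resulting series converges in mass to $A$.

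\step{Step 2 (Arbitrary cycles).} Let $\theta_R$ be the Euclidean nearest point projection onto $[-R,R]^n$. The cycles $\theta_{R\#}A$ have compact support and converge to $A$ in mass as $R\to\infty$. Thus $A$ is the sum of a series of compactly supported cycles with total mass at most $2\M(A)$. Step~1 gives~(i).

\step{Step 3 (Normal chains).} By slicing, the cubes $Q$ of a suitable translate of the unit grid satisfy $A=\sum_QA\restr Q$ and $\sum_Q\N(A\restr Q)\le C\N(A)$. We may therefore assume that $A$ is supported in a unit cube.

If $k\ge2$, Step~1 applied to $\pt A$ gives $\pt A=\sum g_j\pt Q_j$, where the $Q_j$ are $k$-dimensional $L$-cubes of sizes $r_j\le C$. Consequently
\[
\sum\N(g_jQ_j)\le C\sum|g_j|r_j^{k-1}\le C\M(\pt A).
\]
If $k=1$, then $\pt A=\sum g_j\lb x_j\rb$ with $\sum g_j=0$. The same conclusion holds with $Q_j$ the segment from a fixed point of the cube to $x_j$. In both cases $A-\sum g_jQ_j$ is a cycle of mass at most $C\N(A)$, to which we apply~(i).
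\end{proof}

\section{Sets of finite perimeter}\label{S_per}
\begin{proof}[Proof of Theorem~\ref{thm_per}]
We take $k=n-1$ and $G=\Z$ with its usual norm. Let $E\subset\BB$ be a nonempty finite union of unit lattice cubes and $A:=\pt\lb E\rb$. Each $n$-cell of $\GG_j$ is the image under $\Phi_j$ of exactly one unit $n$-cell. So $A_j$ is again the boundary of a set, and its coefficients lie in $\{0,\pm1\}$. The measure $\mu$ and the notions of doubling and collapsible balls are then the same for the usual norm and for its square root. Lemma~\ref{lem_big} therefore holds for $A$. The proof of \eqref{gain} makes no other use of the snowflake property, so \eqref{gain} holds for $A$ with the usual norm.

A lattice $(n-1)$-cycle in $\BB$ is the boundary of an integer valued function. Taking level sets, we write it as a signed sum of boundaries of sets, without loss of mass. Induction on the mass, which is an integer, now proves Proposition~\ref{prop_lat} in the present setting. This gives the last assertion of the theorem.

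Steps~1 and~2 of the proof of Theorem~\ref{thm_main} only use that proposition and the rectifiability of $A$. For a general set $E$ they give $\pt\lb E\rb=\sum\pm\pt\lb\Omega_j\rb$ with $\sum r_j^{n-1}\le C\Per(E)$, where terms are repeated according to their multiplicities. In particular $\sum r_j^n<\infty$. The function $\un_E-\sum\pm\un_{\Omega_j}$ is integrable and has zero gradient, so it vanishes.
\end{proof}

The theorem reduces linear estimates on $BV$ to the case of bi-Lipschitz cubes. Here are two examples.

\begin{corollary}\label{cor_BV}
Let $n\ge2$ and let $L$ be as in Theorem~\ref{thm_per}.
\begin{enumerate}
\item[(1)] A function $f\in L^1_{\mathrm{loc}}(\R^n)$ is the divergence of a bounded vector field if and only if $|\int_\Omega f|/\Per(\Omega)$ is bounded over the $L$-bi-Lipschitz images $\Omega$ of $n$-cubes.
\item[(2)] Let $\mathsf K\in C^\infty(\R^n\setminus\{0\})$ be odd and homogeneous of degree $1-n$. If $\nu$ is a positive measure with $\nu(B(x,r))\le r^{n-1}$ for all $x$ and $r$, then
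\[
\int|\mathsf K*\nabla u|\,d\nu\le C(n,\mathsf K)\int|\nabla u|\qquad\text{for all }u\in C_c^\infty(\R^n).
\]
\end{enumerate}
\end{corollary}

Part (2) contains the inequality $\int|u|\,d\nu\le C\int|\nabla u|$ of Meyers and Ziemer~\cite{MZ}. It also gives $\int|\nabla^2v|\,d\nu\le C\int|\nabla\Delta v|$ for $v\in C_c^\infty(\R^n)$, where $\Delta$ is here the Laplacian.

\begin{proof}
A function $u\in C_c^\infty$ is a uniform limit of step functions $u_l$ on fine grids, with uniformly bounded supports and $|Du_l|(\R^n)\le C\int|\nabla u|$. By the coarea formula and Theorem~\ref{thm_per}, each $u_l$ is a finite sum $\sum t_j\un_{\Omega_j}$ with $\sum|t_j|\Per(\Omega_j)\le C\int|\nabla u|$.

If the ratio in (1) is bounded, we deduce $|\int fu|\le C(f)\int|\nabla u|$ and we conclude with the Hahn--Banach theorem. The converse follows by mollifying $\un_\Omega$.

For (2), let $\mathsf K_\eps$ be a smooth odd truncation of $\mathsf K$ at distance $\eps$ from the origin. By Fatou's lemma, it suffices to prove $\int|\mathsf K_\eps*D\un_\Omega|\,d\nu\le Cr^{n-1}$, uniformly in $\eps$, when $\Omega\ni0$ is an $L$-cube of size $r$. We use David's theorem~\cite[Part~III]{Dav}: if $\sigma$ is the surface measure on a bi-Lipschitz image of an $(n-1)$-cube, the operators $\varphi\mapsto\mathsf K_\eps*(\varphi\sigma)$ are uniformly bounded from $L^2(\sigma)$ to $L^2(\nu)$. With the Cauchy--Schwarz inequality, this bounds the integral over $B(0,Cr)$. Outside this ball, $|\mathsf K_\eps*D\un_\Omega|(x)\le Cr^n|x|^{-n}$, and the $\nu$-integral of this function is at most $Cr^{n-1}$.
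\end{proof}

\section{Proof of Theorem~\ref{thm_h}}\label{S_h}
\begin{proof}
\textit{Step 1 (Sufficiency).} Assume \eqref{cond_h} and define $\alpha\in(0,1)$ by $b^\alpha=b/2$. If $b^i\le\lambda<b^{i+1}$ with $i\ge0$, concavity gives
\[
h(\lambda t)\le\lambda b^{-i}h(b^it)\le\lambda2^{-i}h(t)\le2\lambda^\alpha h(t).
\]
Hence $\tilde h(t):=\sup_{\lambda\ge1}\lambda^{-\alpha}h(\lambda t)$ satisfies $h\le\tilde h\le2h$. The function $\tilde h$ is nondecreasing and $\tilde h(t)^{1/\alpha}/t$ is nonincreasing, so $\tilde h^{1/\alpha}$ is subadditive. Thus $\tilde h(|\cdot|)$ is a complete $1/\alpha$-snowflake norm, equivalent to the norm of $G_h$. Theorem~\ref{thm_main} applies.

\step{Step 2 (Necessity).} Let $2\le k\le n-2$. In this step $\M$ is the usual mass. Lemma~\ref{lem_ex} shows at once that (i) fails over $\Z$. Suppose that \eqref{cond_h} fails and that (i) holds over $\R_h$ with constants $C_*$ and $L$. Fix $\eps>0$ and $l$, and let $T=T_l$ and $\om$ be as in that lemma.

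For every $b\ge4$ there is $t>0$ with $h(bt)>\frac b2h(t)$. The $h$-mass of $tT$ is at most $h(t)\M(T)$, so
\[
tT=\sum g_jS_j\qquad\text{with}\qquad\sum h(|g_j|)\,\M(S_j)\le C_*h(t)\,\M(T).
\]
If $|g_j|\le bt$, concavity gives $h(|g_j|)\ge|g_j|h(t)/(2t)$. If $|g_j|>bt$, then $h(|g_j|)>bh(t)/2$. Therefore
\[
\sum_{|g_j|\le bt}\frac{|g_j|}t\,\M(S_j)\le2C_*\M(T),\qquad\sum_{|g_j|>bt}\M(S_j)\le\frac{2C_*}b\,\M(T).
\]
The real rectifiable cycle $R_b:=T-\sum_{|g_j|\le bt}(g_j/t)S_j$ has mass at most $(1+2C_*)\M(T)$. It is carried by the spheres with $|g_j|>bt$, so its size tends to $0$ as $b\to\infty$. Almgren's isoperimetric inequality (see~\cite[Theorem~6.2]{W1}) bounds the flat norm of $R_b$ by $C\,\M(R_b)\,\mathrm{Size}(R_b)^{1/k}$. Hence $R_b(\om)\to0$, and
\[
T_l(\om)\le2C_*\eps\,\M(T_l)\le CC_*\eps\,2^l.
\]
For $\eps$ small and $l$ large, this contradicts Lemma~\ref{lem_ex}.
\end{proof}

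\appendix
\section{Chains close to a Lipschitz graph}\label{App_graph}
\begin{lemma}\label{lem_graph}
For every $\Lambda\ge1$ there is $L=L(n,\Lambda)$ with the following property. Let $\Gamma$ be the graph of a $\Lambda$-Lipschitz map $\gamma:\R^k\to\R^m$ and let $\rho(y,z):=(y,\gamma(y))$. Then $\rho_\#$ vanishes on $(k+1)$-chains and on compactly supported $k$-cycles. Moreover, there is an additive operator $H_\Gamma$ on compactly supported normal chains such that
\[
\rho_\#X-X=\pt H_\Gamma X+H_\Gamma\pt X
\]
and:
\begin{enumerate}
\item[(1)] $\M(H_\Gamma X)\le L\ell\,\M(X)$ if $X$ is supported within distance $\Lambda\ell$ of $\Gamma$;
\item[(2)] if $\sigma$ is a $k$-dimensional box with sides at most $\ell$ and $\dist(\sigma,\Gamma)\le\Lambda\ell$, then $H_\Gamma(g\sigma)$ is $g$ times a signed sum of at most $C(n)$ $L$-cubes of size $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
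The first assertion holds because $\rho$ factors through $\R^k$. Set
\[
\rho^l(y,z):=(y,\gamma_1(y),\dots,\gamma_l(y),z_{l+1},\dots,z_m),
\]
so that $\rho^0$ is the identity and $\rho^m=\rho$. Let $h^l$ be the affine homotopy from $\rho^{l-1}$ to $\rho^l$, and $H_\Gamma X:=\sum_{l=1}^mh^l_\#(\lb0,1\rb\times X)$. The homotopy formula gives the identity and~(1).

We prove (2). Writing each side of $\sigma$ as a difference of two intervals, we may assume that the $k$ sides have lengths between $\ell$ and $2\ell$. On $\sigma$ we have $|z-\gamma(y)|\le M\ell$ with $M=M(n,\Lambda)$. If $\sigma$ extends in one of the directions $z_1,\dots,z_l$, the restriction of $h^l$ to $[0,1]\times\sigma$ factors through $\R^k$, and the $l$-th term vanishes.

Otherwise $z_1,\dots,z_l$ are constant on $\sigma$. Let $t_0$ be the value of $z_l$ and $t_1:=t_0-(M+1)\ell$. For $\varphi=\gamma_l$ and for $\varphi\equiv t_0$, consider on $[0,\ell]\times\sigma$ the map
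\[
(t,y,z)\mapsto\Big(y,\gamma_1(y),\dots,\gamma_{l-1}(y),\ t_1+\frac t\ell\big(\varphi(y)-t_1\big),\ z_{l+1},\dots,z_m\Big).
\]
Since $\ell\le\varphi-t_1\le(2M+1)\ell$ on $\sigma$, both maps are bi-Lipschitz with a constant depending only on $n$ and $\Lambda$. They sweep the $l$-th vertical coordinate from $t_1$ to $\gamma_l(y)$ and from $t_1$ to $t_0$ respectively. The $l$-th term is $g$ times the difference of the two cubes they define.
\end{proof}

\section{Integral cycles which are far from sums of spheres}\label{App_ex}
\begin{lemma}\label{lem_ex}
Let $2\le k\le n-2$. There are compactly supported integral $k$-cycles $T_l$ in $\R^n$, with $\M(T_l)\le C2^l$, having the following property. For all $L$ and $\eps>0$ there is a continuous compactly supported $k$-form $\om$ such that
\[
|S(\om)|\le\eps\,\M(S)\ \text{ for every $L$-sphere }S,\qquad\liminf_{l\to\infty}2^{-l}T_l(\om)\ge1/4.
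\]
\end{lemma}

\begin{proof}
\textit{Step 1 (Construction).} We work in $\R^k\times\mathbb C\subset\R^n$. Let $f(y):=\sin2\pi y_1+i\sin2\pi y_2$ and let $\pm w$ be the two-valued function defined by $w^2=f|f|$. Then $|w|=|f|\le2$, and away from the zeros of $f$ the local branches of $w$ satisfy $|\nabla w|\le C$. Put
\[
a_j:=r_j/j,\qquad w_j(y):=a_jw(y/r_j),\qquad\delta_j:=c_02^{-j},
\]
where $r_1=1$, the ratios $r_j/r_{j+1}$ are integers and $r_{j+1}\le2^{-j-3}\delta_ja_j$. If $c_0$ is small, the compact set
\[
\Omega:=\{y\in[0,1]^k:|w_j(y)|\ge\delta_ja_j\text{ for all }j\}
\]
has measure at least $1/2$. We have
\begin{equation}\label{tail}
\sum_{i>j}|w_i|\le2^{-j-1}\delta_ja_j.
\end{equation}
Let $X$ be the compact set of the points $(y,\sum_j\pm w_j(y))$ with $y\in\Omega$ and arbitrary signs.

Fix $\chi\in C_c^\infty((-1,2)^k)$ equal to $1$ on $[0,1]^k$. Let $T_l$ be the graph over $[-1,2]^k$ of the $2^l$-valued function $\chi\sum_{j\le l}\pm w_j$, minus $2^l\lb[-1,2]^k\rb$. The slopes are bounded and the branch set has codimension two, so a cut-off argument gives $\pt T_l=0$. The area element of the graph of a map $v:\R^k\to\mathbb C$ is at most $1+|\nabla v|^2/2$. When we average over the signs, the cross terms cancel, and we get
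\[
2^{-l}\M(T_l)\le C+C\sum_j\sup|\nabla(\chi w_j)|^2\le C+C\sum_jj^{-2}.
\]

\step{Step 2 (Lipschitz graphs miss $X$).} We show that $Y:=\{y:(y,\gamma(y))\in X\}$ is negligible for every Lipschitz map $\gamma:\R^k\to\mathbb C$. By Fubini's theorem we may assume $k=2$. Let $U_j$ be the union of the squares of the grid $r_j\Z^2$ which meet $Y$. Let $j$ be large, depending on $\gamma$, and let $Q$ be one of these squares.

For $i<j$, the function $w_i$ does not vanish on $Q$, so it has two smooth branches there. The sums $\sum_{i<j}\pm w_i$ are $C\log j$-Lipschitz on $Q$. By \eqref{tail}, at a point of $Y\cap Q$ they are at mutual distances at least $\delta_{j-1}a_{j-1}\ge2^jr_j$. At each point of $Y\cap Q$, the map $\gamma$ is within $Cr_j$ of one of them. Since $\gamma$ and these sums oscillate by at most $Cr_j\log j$ on $Q$, it is always the same sum $v$. Thus $u:=\gamma-v$ is $C\log j$-Lipschitz on $Q$, and
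\[
\dist(u,\{\pm w_j\})\le2^{-j}a_j\qquad\text{on }Y\cap Q.
\]

Consider a circle concentric with $Q$, of radius between $r_j/8$ and $r_j/4$. On this circle $|w_j|\ge ca_j$, and $w_j^2$ has winding number $\pm1$, hence no continuous square root. So $\dist(u,\{\pm w_j\})\ge|w_j|/2$ at some point of the circle. The disc of radius $ca_j/\log j$ centered at that point does not meet $Y$. Varying the circle, we obtain disjoint discs of total area at least $cr_ja_j/\log j$. Their radius is much larger than $r_{j+1}$, so
\[
|U_{j+1}|\le\Big(1-\frac c{j\log j}\Big)|U_j|.
\]
The series $\sum1/(j\log j)$ diverges, and therefore $|Y|=0$.

\step{Step 3 (The form $\om$).} Let $\om_i:=(1-i\dist(\cdot,X))_+\,dy_1\wedge\dots\wedge dy_k$. By Step~2 with $\gamma=0$, the contribution of the flat part of $2^{-l}T_l$ to $2^{-l}T_l(\om_i)$ tends to $0$ as $i\to\infty$. Hence there is $i_0$ such that
\[
\liminf_{l\to\infty}2^{-l}T_l(\om_i)\ge|\Omega|-1/4\ge1/4\qquad\text{for }i\ge i_0.
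\]
Let $S$ be an $L$-sphere. The part of $S$ where the tangent plane projects onto $\R^k$ is covered, up to a null set, by countably many Lipschitz graphs over $\R^k$. By Step~2 and dominated convergence, $S(\om_i)\to0$.

Let $\mathcal K$ be the set made of $0$ and of the currents $r^{-k}S$, where $S$ is an $L$-sphere and $r$ its size. This set is bounded in mass and weakly-$*$ compact. Indeed, if $r\to0$, the current is the boundary of a chain of mass $O(r)$. If $r\to\infty$ or if the sphere escapes to infinity, its mass in each compact set tends to $0$. In the remaining case the Arzel\`a--Ascoli theorem applies.

The functions $T\mapsto T(\om_i)$ are continuous on $\mathcal K$, uniformly bounded, and converge pointwise to $0$. They thus converge weakly to $0$ in $C(\mathcal K)$. By Mazur's lemma, some convex combination $\om$ of the $\om_i$ with $i\ge i_0$ is as small as we wish, uniformly on $\mathcal K$. This form has the required properties.
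\end{proof}

\begin{thebibliography}{ACMM01}
\bibitem[ACMM01]{ACMM} L.~Ambrosio, V.~Caselles, S.~Masnou, and J.-M. Morel. Connected components of sets of finite perimeter and applications to image processing. \emph{J. Eur. Math. Soc.}, 3:39--92, 2001.
\bibitem[AK00]{AK} L.~Ambrosio and B.~Kirchheim. Currents in metric spaces. \emph{Acta Math.}, 185:1--80, 2000.
\bibitem[BDNP22]{BDP} P.~Bonicatto, G.~Del~Nin, and E.~Pasqualetto. Decomposition of integral metric currents. \emph{J. Funct. Anal.}, 282:109378, 2022.
\bibitem[Dav91]{Dav} G.~David. \emph{Wavelets and singular integrals on curves and surfaces}. Lecture Notes in Math. 1465. Springer, 1991.
\bibitem[DS00]{DS00} G.~David and S.~Semmes. Uniform rectifiability and quasiminimizing sets of arbitrary codimension. \emph{Mem. Amer. Math. Soc.}, 144(687), 2000.
\bibitem[Fed69]{Fed} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.
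\bibitem[Fle66]{Fle} W.~H. Fleming. Flat chains over a finite coefficient group. \emph{Trans. Amer. Math. Soc.}, 121:160--186, 1966.
\bibitem[GM22]{GM} M.~Goldman and B.~Merlet. Set-decomposition of normal rectifiable $G$-chains via an abstract decomposition principle. arXiv preprint, 2022.
\bibitem[JKV97]{JKV} P.~W. Jones, N.~H. Katz, and A.~Vargas. Checkerboards, Lipschitz functions and uniform rectifiability. \emph{Rev. Mat. Iberoamericana}, 13:189--210, 1997.
\bibitem[Jon90]{Jon} P.~W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.}, 102:1--15, 1990.
\bibitem[JS02]{JS} R.~L. Jerrard and H.~M. Soner. Functions of bounded higher variation. \emph{Indiana Univ. Math. J.}, 51:645--677, 2002.
\bibitem[Kra]{Kra} J.~Krandel. Lipschitz decompositions of domains with bilaterally flat boundaries. arXiv preprint.
\bibitem[MZ77]{MZ} N.~G. Meyers and W.~P. Ziemer. Integral inequalities of Poincar\'e and Wirtinger type for BV functions. \emph{Amer. J. Math.}, 99:1345--1360, 1977.
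\bibitem[Sch16]{Sch} A.~Schioppa. Unrectifiable normal currents in Euclidean spaces. arXiv:1608.01635, 2016.
\bibitem[SSS25]{SSS} D.~Spector, C.~B. Stockdale, and D.~Stolyarov. An atomic decomposition for functions of bounded variation. arXiv:2505.02053, 2025.
\bibitem[Whi99a]{W1} B.~White. The deformation theorem for flat chains. \emph{Acta Math.}, 183:255--271, 1999.
\bibitem[Whi99b]{W2} B.~White. Rectifiability of flat chains. \emph{Ann. of Math. (2)}, 150:165--184, 1999.
\bibitem[You18]{You} R.~Young. Quantitative nonorientability of embedded cycles. \emph{Duke Math. J.}, 167:41--108, 2018.
\end{thebibliography}

\end{document}
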